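\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\DM}{\mathrm{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Large residual finiteness growth from two reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{residual finiteness growth, residually finite, dihedral groups.}
\subjclass{20E26}

\begin{abstract}
Bou-Rabee and Seward proved that the residual finiteness growth of a
two-generated group can exceed any given function. We give a short proof
that uses two explicit permutations, the infinitude of the primes, and
Lagrange's theorem. We also estimate the growth of the resulting groups
from both sides.
\end{abstract}
\maketitle

Consider a residually finite group $\Gamma$ with a finite generating set $X$.
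A finite group $Q$ \emph{detects} $\gamma \in \Gamma$ if $\gamma$ has
nontrivial image under some homomorphism $\Gamma \to Q$. The \emph{residual
finiteness growth} $\DM_{\Gamma,X}(n)$, introduced in \cite{B10}, is the
least $N$ such that each nontrivial element of word length at most $n$ is
detected by a group of order at most $N$. The purpose of this note is to
give a simpler proof of the following theorem of Bou-Rabee and Seward
\cite[Theorem 1]{BS16}.

\begin{thm} \label{MainTheorem}
Given any $f : \N \to \N$, there is a residually finite group $\Gamma$,
generated by a set $X$ of two elements, with $\DM_{\Gamma,X}(n) \geq f(n)$
whenever $n \geq 8$.
\end{thm}

An element of prime order $p$ cannot be detected by a group of order less
than $p$. So it is enough to make short words have large prime order. We do
this with two reflections of $\Z/p\Z$, whose product has order $p$ however
large $p$ is.

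The proof in \cite{BS16} adapts B.~H.~Neumann's subgroups of products of
alternating groups \cite{N37}. It builds three integer sequences by a
simultaneous induction that avoids certain congruences. It then uses the
generation and simplicity of the alternating groups to show that every
factor lies in the group constructed. Bradford \cite{Bra24} chooses the
parameters by a recursive counting argument instead, keeps the second step,
and obtains upper bounds as well; see also \cite{V24}. Darbinyan \cite{D25}
obtains both bounds for solvable groups of derived length three, by way of a
commutator calculus, a normal form, and a periodicity criterion for residual
finiteness. For computable $f$ there are finitely presented examples
\cite{KMS17}.

In the proof below the only parameters are primes, and they are chosen
independently of one another. Residual finiteness is automatic, and nothing
needs to be known about the group except the orders of one family of words.
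The closest construction we know is the diagonal product of lamplighter
groups with dihedral lamps, which Brieussel introduced to study random walks
(see Brieussel and Zheng \cite[\S 2.1]{BZ21}). There two reflections belong
to two different generators and sit a prescribed distance apart on a line.
We put them in a single generator, at opposite points of a cycle whose
length is a power of two. This choice is what removes the need to avoid
congruences.

The papers \cite{Bra24} and \cite{D25} prove more than Theorem
\ref{MainTheorem}. For comparison, we show that two-sided estimates are also
easy for the groups used here. They play no part in the proof of Theorem
\ref{MainTheorem}.

\begin{thm} \label{TwoSided}
Given a nondecreasing $f : \N \to \N$, there is a residually finite solvable
group $\Gamma$ of derived length at most three, generated by a set $X$ of
two elements, such that for all $n \geq 1$
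$$f(n) \leq \DM_{\Gamma,X}(8n) \qquad \text{and} \qquad
\DM_{\Gamma,X}(n) \leq 16^{4n} f(4n).$$
\end{thm}

\begin{cor} \label{Spectrum}
Suppose in addition that $f(n) \geq e^{\varepsilon n}$ and
$f(n)^a \leq f(bn)$ for all $n$, where $\varepsilon > 0$, $a > 1$ and
$b \in \N$. Then there is $C \in \N$ such that
$f(n) \leq \DM_{\Gamma,X}(8n)$ and $\DM_{\Gamma,X}(n) \leq f(Cn)$ for
all $n$.
\end{cor}

Indeed, if $a^j \geq 1 + \varepsilon^{-1} \log 16$, then
$16^{4n} f(4n) \leq f(4n)^{a^j} \leq f(4 b^j n)$. Bradford
\cite[Theorem 1.1]{Bra24} realizes $f$ in this sense under the same
regularity condition, provided that
$f(n) \geq \exp(c n (\log n)^2 (\log \log n)^{1+\varepsilon})$. Darbinyan
\cite[Theorem 1.1]{D25} assumes $f(n) \geq \exp(\varepsilon n \log n)$ but
no regularity, so neither that theorem nor Corollary \ref{Spectrum} contains
the other.

\section{Acknowledgements}

The plan of working in a product of finite groups, with a commutator
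$[t, s^m t s^{-m}]$ that survives in only one factor, is taken from
\cite{BS16}. Isolating commutators by shifting a sparsely supported element
of a wreath product is a classical device of embedding theorems, going back
to B.~H.~Neumann and H.~Neumann \cite{NN59}. Wilson's embedding of countable
residually finite groups in two-generated residually finite groups
\cite{W80} is in the same spirit. These last two attributions are from
memory. Vandeputte \cite{V25} uses powers of three to obtain periodicity in
Hall's groups, much as we use powers of two.

\section{Proof of Theorem \ref{MainTheorem}} \label{MainSection}

\begin{proof}
The letters $m$ and $r$ will range over the powers of two
$1, 2, 4, \ldots$. For each $r$ choose an odd prime
$p_r \geq \max\{f(n) : n < 8r+4\}$, and let
$$\Omega_r = \Z/2r\Z \times \Z/p_r\Z.$$
Call $\{i\} \times \Z/p_r\Z$ the $i$th \emph{row} of $\Omega_r$. Define
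$s, t \in \prod_r \Sym(\Omega_r)$ by letting them act on $\Omega_r$ as
$$s(i,x) = (i+1,x), \qquad
t(i,x) = \begin{cases}
(i,-x) & \text{if } i = 0,\\
(i,1-x) & \text{if } i = r,\\
(i,x) & \text{otherwise.}
\end{cases}$$
Let $X = \{s,t\}$ and $\Gamma = \langle X \rangle$. As a subgroup of a
product of finite groups, $\Gamma$ is residually finite.

Both $t$ and $t_m = s^m t s^{-m}$ are involutions. We claim that
$$w_m = (t\, t_m)^2$$
has order $p_m$. To see this, consider its action on each $\Omega_r$.
\begin{enumerate}
\item[\rm (i)] If $r < m$, then $2r$ divides $m$, so $s^m$ acts trivially.
Hence $w_m$ acts as $t^4 = 1$.
\item[\rm (ii)] If $r > m$, then $t$ is supported on rows $0$ and $r$, and
$t_m$ on rows $m$ and $m+r$. These four rows are distinct, so the two
involutions commute on $\Omega_r$ and $w_m$ acts trivially.
\item[\rm (iii)] If $r = m$, then $t_m$ is $t$ with its two reflections
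exchanged. So $t\, t_m$ acts by $x \mapsto -(1-x) = x-1$ on row $0$, by
$x \mapsto 1-(-x) = x+1$ on row $m$, and trivially on the other rows. As
$p_m$ is odd, its square $w_m$ acts with order $p_m$.
\end{enumerate}
The claim follows.

Given $n \geq 8$, take the power of two $m$ with $4m+4 \leq n < 8m+4$. The
element $w_m$ has word length at most $4m+4 \leq n$. Since its order $p_m$
is prime, every finite group that detects it contains an element of order
$p_m$. By Lagrange's theorem, $\DM_{\Gamma,X}(n) \geq p_m \geq f(n)$.
\end{proof}

\section{Proof of Theorem \ref{TwoSided}}

\begin{proof}
We use the group $\Gamma$ of Section \ref{MainSection} with different
primes; note that (i)--(iii) hold for arbitrary odd primes $p_r$. Bertrand's
postulate says that there is a prime strictly between $N$ and $2N$ for every
integer $N \geq 2$. Hence $[y,4y]$ contains an odd prime for every real
$y \geq 1$, and we may choose odd primes $p_r$ with
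$$f(r) \leq p_r^{\,r} \leq 4^r f(r).$$
Write $t_i = s^i t s^{-i}$ for all $i \in \Z$. On $\Omega_r$ this element
reflects rows $i$ and $i+r$ and fixes all other points. The $t_i$ generate a
normal subgroup of $\Gamma$ with cyclic quotient. This subgroup embeds in a
product of dihedral groups, one for each row, so $\Gamma$ is solvable of
derived length at most three.

For the lower bound, fix $m$ and put $v_i = s^i w_m s^{-i}$ for
$0 \leq i < m$. By (i)--(iii), $v_i$ translates rows $i$ and $i+m$ of
$\Omega_m$ and fixes everything else. So the $v_i$ generate a subgroup
$V \cong (\Z/p_m\Z)^m$, and conjugation by $t_i$ inverts $v_i$ and fixes
$v_j$ for $j \neq i$. Suppose that a normal subgroup of $\Gamma$ contains
$v = \prod_j v_j^{e_j}$ with $e_i \not\equiv 0 \pmod{p_m}$. Then it contains
$v\, t_i v^{-1} t_i = v_i^{2e_i}$, hence $v_i$, hence $w_m$. Thus a
homomorphism that does not kill $w_m$ is injective on $V$. Given $n$, take
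$m$ with $n \leq m < 2n$. Then $4m+4 \leq 8n$, and so
$$\DM_{\Gamma,X}(8n) \geq |V| = p_m^{\,m} \geq f(m) \geq f(n).$$

For the upper bound, let $\Gamma_r$ be the image of $\Gamma$ in
$\Sym(\Omega_r)$. In $\Gamma_r$ the subgroups $\langle t_i, t_{i+r} \rangle$,
$0 \leq i < r$, have disjoint supports, and each is dihedral of order $2p_r$
by (iii). Their product contains $t$ and is normalized by $s$, which has
order $2r \leq 2^r$ in $\Gamma_r$. Therefore
$$|\Gamma_r| \leq 2^r (2p_r)^r \leq 16^r f(r).$$

Now let $\gamma \neq 1$ have word length at most $n$. Moving the powers of
$s$ to the right gives $\gamma = t_{i_1} \cdots t_{i_k} s^e$ with
$|e| \leq n$ and all $|i_j| \leq n$. If $r > 2n$, the $t_i$ with
$|i| \leq n$ act on $\Omega_r$ as nontrivial involutions that preserve each
row and have disjoint supports. So $\gamma$ acts trivially on such an
$\Omega_r$ exactly when $e = 0$ and each integer occurs an even number of
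times among $i_1, \ldots, i_k$. This condition does not depend on $r$. Since
$\gamma$ acts nontrivially on some $\Omega_r$, and the interval $(2n,4n]$
contains a power of two, $\gamma$ is detected by some $\Gamma_r$ with
$r \leq 4n$. Hence $\DM_{\Gamma,X}(n) \leq 16^{4n} f(4n)$.
\end{proof}

\end{document}
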